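\documentclass[12pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[left=30mm, right=30mm, top=20mm, bottom=20mm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{rkintro}{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
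\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Min}{Min}
\numberwithin{equation}{section}

\begin{document}

\title{Weyl-invariant commutator blueprints are integrable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	We give a short proof of Bischof's theorem that a commutator blueprint comes from an RGD-system over $\FF_2$ if and only if it is faithful and Weyl-invariant. The proof is uniform in the Coxeter type. It also shows that faithfulness follows from Weyl-invariance.
\end{abstract}

\maketitle

\section{Introduction}

RGD-systems are Tits' axiomatization \cite{Ti92} of groups of Kac--Moody type. Such a system consists of a group and a family of subgroups $U_\alpha$, indexed by the roots of a Coxeter system $(W,S)$, which satisfy commutation relations. It is said to be \emph{over $\FF_2$} if all $U_\alpha$ have order $2$.

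In \cite{BiRGD} Bischof determined which commutation relations occur over $\FF_2$. He encodes a candidate set of relations in a \emph{commutator blueprint}. A blueprint defines finite groups $U_w$ for $w\in W$, with direct limit $U_+$. It is \emph{integrable} if it comes from an RGD-system, \emph{faithful} if all maps $U_w\to U_+$ are injective, and \emph{Weyl-invariant} if its relations are compatible with the action of $W$ on the roots (see Section~\ref{sec:blueprints}). The main theorem of \cite{BiRGD} is the equivalence of (i) and (ii) below. We give a simpler proof, which adds (iii).

\begin{thmintro}\label{thm:main}
	Let $\M$ be a commutator blueprint of arbitrary type. Then the following conditions are equivalent:
	\begin{enumerate}[label=(\roman*)]
		\item $\M$ is integrable.
		\item $\M$ is faithful and Weyl-invariant.
		\item $\M$ is Weyl-invariant.
	\end{enumerate}
\end{thmintro}

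\begin{rkintro}
	Apart from elementary properties of Coxeter groups, we quote two classical facts: the uniqueness of product decompositions in RGD-systems (Lemma~\ref{lem:unique}) and the Chevalley groups of rank $2$ over $\FF_2$ (Example~\ref{ex:rank2}). The second can be replaced by the short computation in Remark~\ref{rem:table}. We use definitions from \cite{BiRGD}, but none of its results.
\end{rkintro}

\subsection*{Earlier work}

We keep the outline of \cite{BiRGD}. One splits $U_+=\langle u_s\rangle\ltimes N_s$ for $s\in S$, constructs an automorphism $\tau_s$ of $N_s$, lets it act on the cosets of the groups $U_w$ in $U_+$, and proves the braid relations. The formula for this action is Bischof's. The set of cosets goes back to Tits \cite{Ti86} (cf.\ \cite[Section~8.7]{AB08}), and Bischof attributes the idea of $N_s$ to R\'emy \cite[6.2.1]{Re02}. The simplifications are the following.

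\begin{enumerate}[label=(\alph*)]
	\item In \cite[Section~4]{BiRGD} a presentation of $N_s$ is established and $\tau_s$ is checked against each kind of relation. We read off $\tau_s$ from a homomorphism $U_+\to N_s\wr\ZZ_2$, so that only one compatibility condition needs an argument. The device is the classical embedding into a wreath product \cite{KK51}.

	\item In \cite[Section~5]{BiRGD} the cosets form a chamber system, the action is shown to preserve adjacency, and a rigidity theorem for spherical buildings is applied. We only need a permutation action on a set.

	\item In \cite[Appendix~A]{BiRGD} the braid relations are verified separately for $m_{st}=2,3,4,6$, by running through the elements of the unipotent group of rank $2$. We replace this by the single identity \eqref{eq:key}. It is an algebraic counterpart of the familiar fact that the apartments through one chamber generate the fundamental group of a generalized polygon.
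\end{enumerate}

\subsection*{Consequences}

Our construction of $\tau_s$ does not assume faithfulness, and faithfulness follows from it at once (Corollary~\ref{cor:faithful}).

\begin{corintro}\label{cor:main}
	Every Weyl-invariant commutator blueprint is faithful.
\end{corintro}

This was known in universal type \cite[Remark~2]{BiRGD}. In type $(4,4,4)$ it is the main result of \cite{Bi444}, where it is proved by an induction over tree products which builds on \cite{BiTree}. The question for which other types it holds is raised in \cite[Remark~1]{Bi444}. The tree products also give information on finiteness properties, which our argument does not provide.

\subsection*{Overview}

Sections~\ref{sec:prelim} and~\ref{sec:blueprints} contain the definitions and their first consequences. In Section~\ref{sec:tau} we construct the automorphisms $\tau_s$ and deduce Corollary~\ref{cor:main}. In Section~\ref{sec:action} we define the action, prove the braid relations and obtain the RGD-system.

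\section{Preliminaries}\label{sec:prelim}

\subsection*{Coxeter systems}

Let $(W,S)$ be a Coxeter system with length function $\ell$, and let $m_{st}$ be the order of $st$. We write $v\leq w$ if $\ell(w)=\ell(v)+\ell(v^{-1}w)$. For $J\subseteq S$ we put $W_J:=\langle J\rangle$. If $W_J$ is finite, $r_J$ denotes its longest element. The facts recalled in this subsection and the next can be found in \cite[Chapters~2 and~3]{AB08}.

Each coset $wW_J$ has a unique shortest element $v$, and $\ell(vx)=\ell(v)+\ell(x)$ for all $x\in W_J$. If $\ell(wr)<\ell(w)$ for all $r\in J$, then $W_J$ is finite and $w=vr_J$. The mirror statements hold for the cosets $W_Jw$.

\subsection*{Roots}

For $s\in S$ let $\alpha_s:=\{w\in W\mid \ell(sw)>\ell(w)\}$. The \emph{roots} are the sets $w\alpha_s$ with $w\in W$ and $s\in S$. We write $\Phi$ for the set of roots, $-\alpha:=W\setminus\alpha$ for the opposite of $\alpha$, and $\Phi_+$ for the set of \emph{positive} roots, that is, those containing $1$. We put $\Phi(w):=\{\alpha\in\Phi_+\mid w\notin\alpha\}$. A \emph{gallery} is a sequence $(c_0,\ldots,c_k)$ in $W$ with $c_{i-1}^{-1}c_i\in S$ for all $i$. It is \emph{minimal} if $k=\ell(c_0^{-1}c_k)$. We use the following facts.

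\begin{enumerate}[label=(R\arabic*)]
	\item Roots are convex: a minimal gallery whose ends lie in $\alpha$ lies in $\alpha$.

	\item For $t\in S$, the only root containing $w$ but not $wt$ is $w\alpha_t$. It equals $\alpha_s$ if and only if $w\in\alpha_s$ and $sw=wt$.

	\item If $\ell(vw)=\ell(v)+\ell(w)$, then $\Phi(vw)$ is the disjoint union of $\Phi(v)$ and $v\Phi(w)$.

	\item Let $W_J$ be finite. Each $s\in J$ permutes $\Phi(r_J)\setminus\{\alpha_s\}$. A root $\beta\in\Phi(r_J)$ contains exactly half of $W_J$ and is determined by $\beta\cap W_J$. All other positive roots contain $W_J$.
\end{enumerate}

A pair $\{\alpha,\beta\}$ of roots is \emph{prenilpotent} if $\alpha\cap\beta$ and $(-\alpha)\cap(-\beta)$ are non-empty. In this case we put
\[ (\alpha,\beta):=\{\gamma\in\Phi\setminus\{\alpha,\beta\}\mid \alpha\cap\beta\subseteq\gamma \text{ and } (-\alpha)\cap(-\beta)\subseteq-\gamma\}. \]

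Let $\Min(w)$ be the set of minimal galleries from $1$ to $w$. For $\Gamma=(c_0,\ldots,c_k)\in\Min(w)$ let $\alpha_i$ be the root containing $c_{i-1}$ but not $c_i$. We say that $\Gamma$ \emph{crosses} $(\alpha_1,\ldots,\alpha_k)$. This sequence enumerates $\Phi(w)$ and so defines an order $\leq_\Gamma$ on it. For $i<j$, every root in $(\alpha_i,\alpha_j)$ contains $c_{i-1}$ but not $c_j$. Hence
\begin{equation}\label{eq:interval}
	(\alpha_i,\alpha_j)\subseteq\{\alpha_{i+1},\ldots,\alpha_{j-1}\}.
\end{equation}
If $w\in\alpha_s$, we put $s\Gamma:=(1,sc_0,\ldots,sc_k)\in\Min(sw)$. This gallery crosses $(\alpha_s,s\alpha_1,\ldots,s\alpha_k)$.

\subsection*{Root group data}

An \emph{RGD-system of type $(W,S)$} is a pair $\D=(G,(U_\alpha)_{\alpha\in\Phi})$, where $G$ is a group and the $U_\alpha$ are subgroups with the following properties.
\begin{enumerate}[label=(RGD\arabic*), start=0, leftmargin=*]
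	\item All $U_\alpha$ are non-trivial.
	\item $[U_\alpha,U_\beta]\leq\langle U_\gamma\mid\gamma\in(\alpha,\beta)\rangle$ whenever $\alpha\neq\beta$ form a prenilpotent pair.
	\item For $s\in S$ and $1\neq u\in U_{\alpha_s}$, some element of $U_{-\alpha_s}uU_{-\alpha_s}$ conjugates $U_\beta$ onto $U_{s\beta}$ for all $\beta\in\Phi$.
	\item $U_{-\alpha_s}\not\leq\langle U_\alpha\mid\alpha\in\Phi_+\rangle$ for all $s\in S$.
	\item $G$ is generated by the $U_\alpha$ and $\bigcap_{\alpha\in\Phi}N_G(U_\alpha)$.
\end{enumerate}
If $\D$ is over $\FF_2$, we write $U_\alpha=\langle u_\alpha\rangle$.

\begin{lemma}[{\cite[Corollary~8.34]{AB08}}]\label{lem:unique}
	Let $\D$ be an RGD-system and let $\Gamma\in\Min(w)$ cross $(\alpha_1,\ldots,\alpha_k)$. Then multiplication is a bijection from $U_{\alpha_1}\times\cdots\times U_{\alpha_k}$ onto the subgroup generated by these groups.
\end{lemma}

\begin{example}\label{ex:rank2}
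	Let $J=\{s,t\}$ with $m:=m_{st}\in\{2,3,4,6\}$. The Chevalley group $L$ over $\FF_2$ of type $A_1\times A_1$, $A_2$, $B_2$ or $G_2$, respectively, carries an RGD-system of type $(W_J,J)$ over $\FF_2$ (cf.\ \cite[\S3]{St68} and \cite[Chapters~16 and~17]{TW02}). Let $\Gamma\in\Min(r_J)$ cross $(\beta_1,\ldots,\beta_m)$, where $\beta_1$ is short if $m=6$, and put $u_i:=u_{\beta_i}$. The non-trivial commutators $[u_i,u_j]$ with $i<j$ are:
	\begin{align*}
		m=3:\quad &[u_1,u_3]=u_2;\\
		m=4:\quad &[u_1,u_4]=u_2u_3;\\
		m=6:\quad &[u_1,u_3]=u_2,\quad [u_3,u_5]=[u_2,u_6]=u_4,\\
		&[u_1,u_5]=u_2u_4,\quad [u_1,u_6]=u_2u_3u_4u_5.
	\end{align*}
	For $r\in J$, the involutions $u_{\alpha_r}$ and $u_{-\alpha_r}$ generate a group $\mathrm{SL}_2(\FF_2)\cong\Sym(3)$. Its third involution $n_r$ conjugates $u_\gamma$ to $u_{r\gamma}$ for every root $\gamma$.
\end{example}

\section{Commutator blueprints}\label{sec:blueprints}

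The definitions in this section are taken from \cite[Section~3]{BiRGD}.

\begin{convention}
	As in \cite{BiRGD}, the set $S$ is finite and $m_{st}\in\{2,3,4,6,\infty\}$ for $s\neq t$. Each pair $J=\{s,t\}$ with $m_{st}=6$ is given a direction, which singles out one of the two galleries in $\Min(r_J)$.
\end{convention}

Consider a family $\M=(M^\Gamma_{\alpha,\beta})$ of subsets $M^\Gamma_{\alpha,\beta}\subseteq(\alpha,\beta)$, indexed by all $w\in W$, $\Gamma\in\Min(w)$ and $\alpha\leq_\Gamma\beta$ in $\Phi(w)$. The \emph{relations of $\Gamma$} are
\begin{equation}\label{eq:relations}
	u_\alpha^2=1,\qquad [u_\alpha,u_\beta]=\prod\nolimits_{\gamma\in M^\Gamma_{\alpha,\beta}}u_\gamma\qquad(\alpha\leq_\Gamma\beta),
\end{equation}
where the product is taken in the order $\leq_\Gamma$. Let $U_w$ be the group with generators $u_\alpha$, $\alpha\in\Phi(w)$, subject to the relations of all $\Gamma\in\Min(w)$. We abbreviate $u_s:=u_{\alpha_s}$.

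\begin{definition}
	The family $\M$ is a \emph{commutator blueprint} if the following hold.
	\begin{enumerate}[label=(CB\arabic*), leftmargin=*]
		\item If $\Gamma'$ is an initial segment of $\Gamma$, then $M^{\Gamma'}_{\alpha,\beta}=M^\Gamma_{\alpha,\beta}$ whenever $\alpha\leq_{\Gamma'}\beta$.
		\item Let $J=\{s,t\}$ with $s\neq t$ and $m_{st}<\infty$. Let $\Gamma\in\Min(r_J)$, and assume that $\Gamma$ is the distinguished gallery if $m_{st}=6$. Then the relations of $\Gamma$ are those of Example~\ref{ex:rank2}.
		\item $|U_w|=2^{\ell(w)}$ for all $w\in W$.
	\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:normalform}
	Let $\M$ be a commutator blueprint and let $\Gamma\in\Min(w)$ cross $(\alpha_1,\ldots,\alpha_k)$. Then the relations of $\Gamma$ suffice to present $U_w$, and each element of $U_w$ is uniquely of the form $u_{\alpha_1}^{\epsilon_1}\cdots u_{\alpha_k}^{\epsilon_k}$ with $\epsilon_i\in\{0,1\}$.
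\end{lemma}
\begin{proof}
	In the group presented by the relations of $\Gamma$, the element $u_{\alpha_i}$ normalizes $\langle u_{\alpha_{i+1}},\ldots,u_{\alpha_k}\rangle$ by \eqref{eq:interval}. Thus all its elements have the stated form. This group maps onto $U_w$, which has order $2^k$.
\end{proof}

By (CB1) and Lemma~\ref{lem:normalform}, the assignment $u_\alpha\mapsto u_\alpha$ embeds $U_v$ in $U_w$ whenever $v\leq w$. We regard these maps as inclusions. Let $U_+$ be the direct limit (that is, the colimit) of this system, with canonical maps $\iota_w\colon U_w\to U_+$. For $\alpha\in\Phi_+$, any two elements of $-\alpha$ are joined by a gallery in $-\alpha$, and consecutive terms of a gallery are comparable. Hence $\iota_w(u_\alpha)$ is the same for all $w\notin\alpha$. We denote this element of $U_+$ again by $u_\alpha$.

Let $\D$ be an RGD-system over $\FF_2$. By (RGD1) and Lemma~\ref{lem:unique}, there is a unique family $\M_\D$ whose relations \eqref{eq:relations} hold in $\D$.

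\begin{definition}
	A commutator blueprint $\M$ is
	\begin{enumerate}[label=(\alph*)]
		\item \emph{Weyl-invariant} if $M^{s\Gamma}_{s\alpha,s\beta}=sM^\Gamma_{\alpha,\beta}$ for all $s\in S$, $w\in\alpha_s$, $\Gamma\in\Min(w)$ and $\alpha\leq_\Gamma\beta$;
		\item \emph{faithful} if all $\iota_w$ are injective;
		\item \emph{integrable} if $\M=\M_\D$ for an RGD-system $\D$ of type $(W,S)$ over $\FF_2$.
	\end{enumerate}
\end{definition}

In \cite{BiRGD}, condition (a) is also imposed on galleries beginning with $(1,s)$. These are the galleries $s\Gamma$, and the condition for them is the same equation read backwards.

\begin{lemma}\label{lem:necessary}
	An integrable commutator blueprint is Weyl-invariant.
\end{lemma}
\begin{proof}
	The element given by (RGD2) conjugates $u_\gamma$ to $u_{s\gamma}$ for all $\gamma\in\Phi$. Conjugate \eqref{eq:relations} by it and apply Lemma~\ref{lem:unique} to $s\Gamma$.
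\end{proof}

\begin{convention}
	From now on $\M$ is a Weyl-invariant commutator blueprint. We do not assume that it is faithful.
\end{convention}

\begin{lemma}\label{lem:shift}
	For $s\in S$ and $w\in\alpha_s$, the assignment $u_\alpha\mapsto u_{s\alpha}$ defines a monomorphism $\theta\colon U_w\to U_{sw}$, and $U_{sw}=\langle u_s\rangle\ltimes\theta(U_w)$. More generally, if $\ell(vw)=\ell(v)+\ell(w)$, then $u_\alpha\mapsto u_{v\alpha}$ defines a monomorphism $U_w\to U_{vw}$.
\end{lemma}
\begin{proof}
	By Weyl-invariance, the relations of $\Gamma\in\Min(w)$ are sent to relations of $s\Gamma$. By Lemma~\ref{lem:normalform}, $\theta$ is injective and its image has index $2$ and does not contain $u_s$. The last assertion follows by iteration.
\end{proof}

\section{Construction of the automorphisms $\tau_s$}\label{sec:tau}

\begin{convention}
	In this section we fix $s\in S$. We write $\kappa$ for conjugation by $u_s$, on any group normalized by $u_s$. Maps are composed from right to left.
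\end{convention}

We begin at the wall of $\alpha_s$. Suppose that $w\in\alpha_s$ and $sw=wt$ for some $t\in S$. Then $w\leq sw$, and (R2) and (R3) give $\Phi(w)=\Phi(sw)\setminus\{\alpha_s\}=s\Phi(w)$. Hence $\theta(U_w)=U_w$ inside $U_{sw}$. So $\theta$ and $\kappa$ are automorphisms of $U_w$, and $\theta^2=\kappa^2=1$. The next lemma is the only place where (CB2) is used. The reduction to rank $2$ in its proof is a standard one (cf.\ \cite{De82}).

\begin{lemma}\label{lem:wall}
	If $w\in\alpha_s$ and $sw=wt$ with $t\in S$, then $(\kappa\theta)^3=1$ in $\Aut(U_w)$.
\end{lemma}
\begin{proof}
	Suppose first that $sw=r_J$ with $|J|=2$, so that $s\in J$. By (CB2) and Lemmas~\ref{lem:unique} and~\ref{lem:normalform}, the group $U_{r_J}$ embeds in the group $L$ of Example~\ref{ex:rank2}. There $\theta$ is conjugation by $n_s$, and $(u_sn_s)^3=1$. This settles the case of rank $2$, for every choice of $s$.

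	In general we use induction on $\ell(w)$, the case $w=1$ being trivial. Choose $r\in S$ with $\ell(wr)<\ell(w)$. Then $r\neq t$, and both $swr$ and $swt$ are shorter than $sw$. Thus $W_J$ is finite for $J:=\{r,t\}$, and $sw=vr_J$, where $v$ is the shortest element of $wW_J$. As $s$ stabilizes this coset and $\ell(sv)\leq\ell(v)+1$, we have $sv=vp$ for some $p\in J$. Hence $v\in\alpha_s$ and $v\alpha_p=\alpha_s$, and (R3) gives
	\[ \Phi(w)=\Phi(vr_J)\setminus\{\alpha_s\}=\Phi(v)\cup v\bigl(\Phi(r_J)\setminus\{\alpha_p\}\bigr). \]
	We have $sv\leq sw$ and $\ell(v)<\ell(w)$. So $(\kappa\theta)^3$ fixes $u_\alpha$ for $\alpha\in\Phi(v)$ by induction. The embedding $U_{r_J}\to U_{sw}$, $u_\gamma\mapsto u_{v\gamma}$, of Lemma~\ref{lem:shift} sends $u_p$ to $u_s$ and $u_{p\gamma}$ to $u_{sv\gamma}$. Therefore $(\kappa\theta)^3$ fixes the remaining generators by the case of rank $2$, applied to $p$.
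\end{proof}

\begin{remark}\label{rem:table}
	The case of rank $2$ can also be checked directly from (CB2), as is done in \cite[Section~4]{BiRGD}. For $m\leq4$ we may assume $\alpha_s=\beta_1$. Then $\theta(u_i)=u_{m+2-i}$, whereas $\theta(u_i)=u_{m-i}$ if $\alpha_s=\beta_m$. A generator fixed by $\theta$ is also fixed by $\kappa$. Up to $\theta$, the other generators occur in the following orbits of $\kappa\theta$:
	\begin{align*}
		m=3:\quad & u_3\mapsto u_2\mapsto u_2u_3\mapsto u_3;\\
		m=4:\quad & u_4\mapsto u_2\mapsto u_2u_3u_4\mapsto u_4;\\
		m=6,\ \alpha_s=\beta_1:\quad & u_6\mapsto u_2\mapsto u_2u_3u_4u_5u_6\mapsto u_6,\quad u_3\mapsto u_2u_4u_5\mapsto u_5u_6\mapsto u_3;\\
		m=6,\ \alpha_s=\beta_6:\quad & u_1\mapsto u_5\mapsto u_1u_2u_3u_4u_5\mapsto u_1,\quad u_2\mapsto u_4\mapsto u_2u_4\mapsto u_2.
	\end{align*}
	This suffices, because $\theta$ conjugates $\kappa\theta$ to its inverse.
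\end{remark}

By Lemma~\ref{lem:shift}, each $U_w$ has a homomorphism to $\ZZ_2$ which is non-trivial on the generator $u_\alpha$ exactly when $\alpha=\alpha_s$. These homomorphisms induce an epimorphism $U_+\to\ZZ_2$. We denote its kernel by $N_s$. Then $U_+=\langle u_s\rangle\ltimes N_s$, and $N_s$ is generated by the elements $u_\alpha$ and $\kappa(u_\alpha)$ with $\alpha\in\Phi_+\setminus\{\alpha_s\}$.

For $w\in\alpha_s$ we put $\iota'_w:=\iota_{sw}\theta$, and we define $\sigma_w\in\Aut(U_w)$ by $\kappa\theta=\theta\sigma_w$. Then
\begin{equation}\label{eq:sigma}
	\sigma_w^2=1\qquad\text{and}\qquad\kappa\iota'_w=\iota'_w\sigma_w.
\end{equation}
Every positive root lies in $\Phi(w)$ or in $\Phi(sw)$ for some $w\in\alpha_s$. Hence $N_s$ is generated by the images of the homomorphisms
\begin{equation}\label{eq:three}
	\iota_w,\quad\iota'_w,\quad\kappa\iota_w\ \colon\ U_w\to N_s\qquad(w\in\alpha_s).
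\end{equation}

\begin{proposition}\label{prop:tau}
	There is an automorphism $\tau_s$ of $N_s$ with $\tau_s^2=(\kappa\tau_s)^3=1$ such that
	\begin{equation}\label{eq:tau}
		\tau_s\iota_w=\iota'_w,\qquad\tau_s\iota'_w=\iota_w,\qquad\tau_s\kappa\iota_w=\kappa\iota_w\sigma_w\qquad\text{for all }w\in\alpha_s.
	\end{equation}
	In particular, $\tau_s(u_\alpha)=u_{s\alpha}$ for all $\alpha\in\Phi_+\setminus\{\alpha_s\}$.
\end{proposition}
\begin{proof}
	Let $E:=(N_s\times N_s)\rtimes\langle z\rangle$, where the involution $z$ interchanges the two factors. For $w\in\alpha_s$ we define homomorphisms $\phi_w\colon U_w\to E$ and $\phi_{sw}\colon U_{sw}\to E$ by
	\[ \phi_w(x):=(\iota'_wx,\ \kappa\iota_w\sigma_wx),\qquad \phi_{sw}(\theta x):=(\iota_wx,\ \iota_w\sigma_wx),\qquad\phi_{sw}(u_s):=z \]
	for $x\in U_w$. The map $\phi_{sw}$ is a homomorphism because $U_{sw}=\langle u_s\rangle\ltimes\theta(U_w)$ and $z\phi_{sw}(\theta x)z=\phi_{sw}(\theta\sigma_wx)$.

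	We claim that $\phi_{wt}$ extends $\phi_w$ whenever $w\in W$, $t\in S$ and $w\leq wt$. If $w$ and $wt$ lie both in $\alpha_s$ or both in $-\alpha_s$, then $sw\leq swt$, and the claim holds because $\theta$, $\sigma$, $\iota$ and $\iota'$ are compatible with the inclusions. Otherwise $w\in\alpha_s$ and $wt=sw$, by (R2) and (R3). In this case $\iota'_w=\iota_w\theta$, $\kappa\iota_w=\iota_w\kappa$ and $\sigma_w=\theta\kappa\theta$. For $x=\theta(\theta x)\in U_w$ we obtain
	\[ \phi_w(x)=(\iota_w\theta x,\ \iota_w\kappa\theta\kappa\theta x)\qquad\text{and}\qquad\phi_{sw}(x)=(\iota_w\theta x,\ \iota_w\theta\kappa x). \]
	These agree by Lemma~\ref{lem:wall}.

	Thus the $\phi_w$ induce a homomorphism $\phi\colon U_+\to E$ with $\phi(u_s)=z$ and $\phi(N_s)\leq N_s\times N_s$. For $n\in N_s$ let $\tau_s(n)$ be the first coordinate of $\phi(n)$. Since $\phi(\kappa n)=z\phi(n)z$, the second coordinate is $\tau_s(\kappa n)$. So $\tau_s$ is an endomorphism of $N_s$ satisfying \eqref{eq:tau}.

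	By \eqref{eq:sigma} and \eqref{eq:tau}, composition with $\tau_s^2$ fixes the three maps \eqref{eq:three}, and composition with $\kappa\tau_s$ acts as the cycle
	\[ \iota_w\ \longmapsto\ \iota'_w\sigma_w\ \longmapsto\ \kappa\iota_w\sigma_w\ \longmapsto\ \iota_w. \]
	As the images of these maps generate $N_s$, we conclude that $\tau_s^2=(\kappa\tau_s)^3=1$. The last assertion follows from the first two equations in \eqref{eq:tau}.
\end{proof}

\begin{corollary}\label{cor:faithful}
	The blueprint $\M$ is faithful.
\end{corollary}
\begin{proof}
	We use induction on the length. The group $U_1$ is trivial. Let $s\in S$ and $w\in\alpha_s$, and assume that $\iota_w$ is injective. The kernel of $\iota_{sw}$ lies in $\iota_{sw}^{-1}(N_s)=\theta(U_w)$, and $\iota_{sw}\theta=\tau_s\iota_w$ is injective. Hence $\iota_{sw}$ is injective.
\end{proof}

\section{An action of the Weyl group}\label{sec:action}

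We now identify each $U_w$ with its image in $U_+$. Let $X$ be the disjoint union of the coset spaces $U_+/U_w$ for $w\in W$, and let $x_w\in X$ be the coset $U_w$. The group $U_+$ acts freely on the orbit of $x_1$, so we may regard it as a subgroup of $\Sym(X)$.

\begin{lemma}\label{lem:action}
	For each $s\in S$ there is $\dot s\in\Sym(X)$ with $\dot s^2=(u_s\dot s)^3=1$ such that $\dot sx_w=x_{sw}$ for all $w\in W$ and $\dot sn\dot s=\tau_s(n)$ for all $n\in N_s$.
\end{lemma}
\begin{proof}
	For $w\in\alpha_s$ we have $U_w\leq N_s$ and $u_s\in U_{sw}$. Hence the points $x_w$, $x_{sw}$ and $u_sx_w$, for $w\in\alpha_s$, form a system of representatives of the $N_s$-orbits on $X$. Their stabilizers in $N_s$ are the images of the three maps \eqref{eq:three}. By \eqref{eq:tau}, $\tau_s$ interchanges the first two images and preserves the third. Thus
	\[ \dot s(nx_w):=\tau_s(n)x_{sw},\qquad\dot s(nx_{sw}):=\tau_s(n)x_w,\qquad\dot s(nu_sx_w):=\tau_s(n)u_sx_w \]
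	for $n\in N_s$ is a well-defined involution of $X$ with $\dot sn\dot s=\tau_s(n)$. The permutation $(u_s\dot s)^3$ centralizes $N_s$, since $(\kappa\tau_s)^3=1$. It fixes all representatives, since $u_s$ and $\dot s$ induce transpositions of $\{x_w,x_{sw},u_sx_w\}$. So it is trivial.
\end{proof}

\begin{lemma}\label{lem:conj}
	Let $w=s_1\cdots s_k$ be a reduced expression, and suppose that $\alpha$ and $w\alpha$ are positive roots. Then $\dot s_1\cdots\dot s_k$ conjugates $u_\alpha$ to $u_{w\alpha}$.
\end{lemma}
\begin{proof}
	The root $\alpha$ contains $1$ and $w^{-1}$. By (R1) it contains all $s_k\cdots s_i$, so all roots $s_i\cdots s_k\alpha$ are positive. If $\beta$ and $s\beta$ are positive, then $\beta\neq\alpha_s$ and hence $\dot su_\beta\dot s=u_{s\beta}$. Apply this $k$ times.
\end{proof}

\begin{theorem}\label{thm:braid}
	Let $s\neq t\in S$ with $m:=m_{st}<\infty$. Then $(\dot s\dot t)^m=1$.
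\end{theorem}
\begin{proof}
	We put $J:=\{s,t\}$, $h:=(\dot s\dot t)^m$ and $K:=\langle ghg^{-1}\mid g\in U_{r_J}\rangle$. Let $\Psi:=\Phi_+\setminus\Phi(r_J)$. By (R4) this is the set of roots containing $W_J$, so it is $W_J$-invariant. Therefore a product of factors $\dot s$ and $\dot t$ acts on the points $x_w$, and by conjugation on the elements $u_\alpha$ with $\alpha\in\Psi$, as the corresponding element of $W_J$ acts on the indices. In particular, $h$ fixes all $x_w$ and centralizes $u_\alpha$ for all $\alpha\in\Psi$.

	\medskip
	\noindent\emph{Step 1: $\dot s$ and $\dot t$ normalize $K$.} Interchanging $s$ and $t$ inverts $h$, so it suffices to consider $\dot s$. Write $u:=u_s$ and $h=\dot sb$. The word $b=\dot t\dot s\cdots\dot t$ is a palindrome of length $2m-1$. Thus $b=p^{-1}\dot rp$, where $r\in J$ and $p=\cdots\dot s\dot t$ has $m-1$ factors. The element of $W_J$ corresponding to $p$ is $r_Js=rr_J$, and by (R2) it maps $\alpha_s$ to $\alpha_r$. Hence $pup^{-1}=u_r$ by Lemma~\ref{lem:conj}, and so $b^2=(ub)^3=1$. Using $\dot su\dot s=u\dot su$ and $ubu=bub$, we find
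	\begin{equation}\label{eq:key}
		\dot s\,(uhu)\,\dot s=(\dot su\dot s)\,bu\dot s=u\dot s\,(ubu)\,\dot s=u\dot s\,(bub)\,\dot s=(uhu)\,h^{-1}\in K.
	\end{equation}
	Moreover, $\dot sh\dot s=h^{-1}\in K$. Let $V:=\langle u_\beta\mid\beta\in\Phi(r_J)\setminus\{\alpha_s\}\rangle$. Then $U_{r_J}=V\cup Vu$, so $K$ is generated by the $V$-conjugates of $h$ and $uhu$. As $\dot s$ normalizes $V$ by (R4), and $V$ normalizes $K$, the claim follows.

	\medskip
	\noindent\emph{Step 2: For each $w\in W$, the group $K$ fixes $x_w$ and centralizes $Q_w:=\langle u_\alpha\mid\alpha\in\Phi(w)\cap\Psi\rangle$.} For $r\in J$ we have $\dot rx_w=x_{rw}$ and $\dot rQ_w\dot r=Q_{rw}$. By Step~1 we may therefore assume that $w$ is the longest element of $W_Jw$. Then $r_J\leq w$, so $U_{r_J}\leq U_w$ fixes $x_w$. Since $h$ fixes $x_w$, so does $K$.

	Since $h$ centralizes $Q_w$, it remains to show that $U_{r_J}$ normalizes $Q_w$. Let $\beta\in\Phi(r_J)$ and $\alpha\in\Phi(w)\cap\Psi$. Then $[u_\beta,u_\alpha]$ is a product of elements $u_\gamma$ with $\gamma\in(\beta,\alpha)\subseteq\Phi(w)$. Such a root satisfies $\beta\cap W_J\subseteq\beta\cap\alpha\subseteq\gamma$ and $\gamma\neq\beta$. By (R4) it does not belong to $\Phi(r_J)$. Hence $[u_\beta,u_\alpha]\in Q_w$.

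	\medskip
	\noindent\emph{Step 3: $K=1$.} The group $U_+$ is generated by $U_{r_J}$ and the groups $Q_w$. So it normalizes $K$, by Step~2 and the definition of $K$. The fixed point set of $K$ is therefore $U_+$-invariant. It contains all $x_w$, and hence it is $X$.
\end{proof}

\subsection*{The RGD-system}

Let $G\leq\Sym(X)$ be generated by $U_+$ and the elements $\dot s$ for $s\in S$. By Theorem~\ref{thm:braid}, the map $s\mapsto\dot s$ extends to a homomorphism $W\to G$, $w\mapsto\dot w$. For $\alpha\in\Phi$ we choose $w\in W$ with $w\alpha\in\Phi_+$ and put $u_\alpha:=\dot w^{-1}u_{w\alpha}\dot w$. By Lemma~\ref{lem:conj} this is independent of $w$, and for positive roots it agrees with the previous notation. Consequently,
\begin{equation}\label{eq:equivariant}
	\dot wu_\alpha\dot w^{-1}=u_{w\alpha}\qquad\text{for all }w\in W\text{ and }\alpha\in\Phi.
\end{equation}

\begin{theorem}\label{thm:RGD}
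	The pair $\D:=(G,(\langle u_\alpha\rangle)_{\alpha\in\Phi})$ is an RGD-system over $\FF_2$, and $\M_\D=\M$.
\end{theorem}
\begin{proof}
	We verify the axioms.
	\begin{enumerate}[label=(RGD\arabic*), start=0, leftmargin=*]
		\item Each $u_\alpha$ is conjugate to some $u_s$, which has order $2$.

		\item Let $\alpha\neq\beta$, $v\in\alpha\cap\beta$ and $w\in(-\alpha)\cap(-\beta)$. Then $v^{-1}\alpha$ and $v^{-1}\beta$ lie in $\Phi(v^{-1}w)$. Conjugate their commutation relation in $U_{v^{-1}w}$ by $\dot v$ and use \eqref{eq:equivariant}.

		\item We have $u_{-\alpha_s}u_su_{-\alpha_s}=(\dot su_s)^3\dot s=\dot s$, and \eqref{eq:equivariant} applies.

		\item The involution $u_{-\alpha_s}=\dot su_s\dot s$ fixes $x_1$, because $u_s$ fixes $x_s$. The stabilizer of $x_1$ in $U_+$ is trivial, so $u_{-\alpha_s}\notin U_+$.

		\item By the formula for $\dot s$ above, $G$ is generated by the $u_\alpha$.
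	\end{enumerate}
	The relations \eqref{eq:relations} of $\M$ hold in $U_+\leq G$. Hence $\M_\D=\M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	Lemma~\ref{lem:necessary} shows that (i) implies (iii), and Theorem~\ref{thm:RGD} shows the converse. Conditions (ii) and (iii) are equivalent by Corollary~\ref{cor:faithful}.
\end{proof}

\end{document}
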